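\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}

\title{Integrable Equations with Peakon Solutions\\ for All Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We associate an integrable hierarchy of peakon equations with every vertex of every affine Dynkin diagram. The Degasperis-Procesi equation belongs to one vertex of $A_2^{(2)}$, and the Camassa-Holm, Novikov and Geng-Xue equations are three further cases. The diagram $D_4^{(3)}$ gives a cubic two-component system that appears to be new. For all types at once we construct the Lax pair, infinitely many commuting flows and conserved quantities, and a Hamiltonian structure. We prove that compactly supported momenta of one sign give solutions for all time. The multi-peakon equations are solved, for any number and arrangement of peakons, by a single formula whose tau functions are exponential polynomials in time.
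\end{abstract}

\section{Introduction}

The Camassa-Holm equation \cite{ch} and the equation found by Degasperis and Procesi \cite{dp} are the members $b=2$ and $b=3$ of the family
\begin{equation}\label{bfam}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx}.
\end{equation}
Their best known solutions are the multi-peakons, for which $m$ is a finite sum of Dirac measures. Degasperis, Holm and Hone \cite{dhh} established the integrability of the case $b=3$ by means of a third order Lax operator. They also found its conservation laws and its two-peakon solution, and proposed a pair of Hamiltonian operators, later confirmed in \cite{hw}.

Further integrable peakon equations have since appeared, notably those of Novikov \cite{nov,hw2} and of Geng and Xue \cite{gx}, and systems based on matrix or Clifford algebra valued spectral problems \cite{xq,bs,hns}. Explicit multi-peakon solutions were obtained for Camassa-Holm in \cite{bss}, for Degasperis-Procesi in \cite{ls1}, for Novikov in \cite{hls} and for Geng-Xue in \cite{ls2}. Each of these calculations uses its own inverse spectral problem. In the last case a separate limiting procedure is needed when the peakons of the two components do not alternate \cite{sl}. Equations of KdV type, by contrast, are organized by the uniform theory of Drinfeld and Sokolov \cite{ds}. Finite-dimensional Toda orbits of peakon type were defined for every simple Lie algebra in \cite{acg}, but we know of no corresponding theory of partial differential equations and their peakons.

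The purpose of this paper is to supply one. Given an affine Cartan matrix $(a_{ij})_{i,j\in I}$ and a vertex $o\in I$, we construct systems
\begin{equation}\label{main}
m_{i,t}+um_{i,x}+b_iu_xm_i=(\kappa_iu+\zeta_i)m_i,\qquad b_i=1-\tfrac12a_{oi},\qquad i\neq o .
\end{equation}
Here the $\kappa_i$ are constants, which may be taken to be zero, and $u,\zeta_i$ are nonlocal polynomial functionals of the momenta. The value $b=3$ comes from the entry $-4$ in the Cartan matrix of $A_2^{(2)}$. The entry $-3$ in $D_4^{(3)}$ produces
\begin{equation}\label{d43}
\begin{gathered}
m_t+um_x+\tfrac32u_xm=\zeta m,\qquad n_t+un_x+\tfrac52u_xn=-\zeta n,\\
m=\tfrac14\phi-\phi_{xx},\qquad n=\tfrac14\chi-\chi_{xx},\\
u=\phi\chi+2(1-\partial_x^2)^{-1}(n\phi),\qquad \zeta=\tfrac32(\phi\chi_x-\phi_x\chi).
\end{gathered}
\end{equation}

For every affine diagram and every vertex, and for compactly supported momenta, we prove the following.
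\begin{enumerate}
\item[(i)] There are infinitely many flows of the form (\ref{main}), each with a Lax pair (Section 2).
\item[(ii)] These flows commute, share infinitely many independent conserved quantities, and are Hamiltonian (Sections 4 and 5).
\item[(iii)] If each $m_i$ is initially of one sign, then smooth solutions and multi-peakon solutions exist for all $t\in\R$. In particular the peakons never collide (Sections 4 and 6).
\item[(iv)] Every multi-peakon solution with distinct positions is given by the formula (\ref{tauformula}), whatever the signs of the amplitudes and the order in which the components occur. It persists exactly until one of finitely many explicit exponential polynomials vanishes (Section 6).
\end{enumerate}
For the two integrable equations (\ref{bfam}), global existence under a sign condition is well known \cite{ce,ly}.

Several of our tools are borrowed. The Liouville transformation is that of \cite{bss,ls1}. The flows are dressing transformations in the sense of \cite{sts}, and loop groups were applied to Camassa-Holm by Schiff \cite{schiff}. Products of Chevalley one-parameter subgroups go back to Lusztig \cite{lus}, and their Poisson geometry in the Kac-Moody setting is treated in \cite{wil}. The formula (\ref{tauformula}) is modelled on the Chamber Ansatz \cite{bz}. Apart from standard facts about affine algebras \cite{kac}, everything that we need is derived below.

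\section{The Lax pair}

Let $\hat\g$ be the real affine Kac-Moody algebra generated by $e_i,f_i,h_i$, $i\in I$, with simple roots $\alpha_j(h_i)=a_{ij}$. Let $\g=\n_-\oplus\h\oplus\n_+$ be its quotient by the centre. Put $J=I\setminus\{o\}$, and grade $\g=\bigoplus\g_n$ by
\[
\deg e_i=-\deg f_i=1\quad(i\in J),\qquad \deg e_o=\deg f_o=0 .
\]
Then $\g_0=\h\oplus\R e_o\oplus\R f_o$. The space $\g_{-1}$ has the basis $(\ad f_o)^nf_i$, with $i\in J$ and $0\le n\le -a_{oi}$.

We use two facts from Chapters 6 and 8 of \cite{kac}. First, $\g$ has a nondegenerate invariant form pairing $\g_n$ with $\g_{-n}$, such that
\[
(e_i,f_j)=\epsilon_i\delta_{ij},\qquad \epsilon_ia_{ji}=\epsilon_ja_{ij},\qquad \epsilon_o=1 .
\]
Second, there is a finite-dimensional simple Lie algebra $\mathfrak f$, graded modulo some integer $n_0$, for which the complexification of $\g_n$ is $\lambda^n\mathfrak f_{n\bmod n_0}$. Fixing a faithful representation of $\mathfrak f$, we treat elements of $\g$ as matrix Laurent polynomials in the spectral parameter $\lambda$. The subscripts $\le0$ and $>0$ select the corresponding powers of $\lambda$.

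Choose $z_0\in\h$ with $\alpha_o(z_0)=0$, for instance $z_0=0$, and set
\[
A=\tfrac12(e_o+f_o)+z_0,\qquad \kappa_i=\alpha_i(z_0),\qquad M=\sum_{i\in J}m_ie_i .
\]
The matrix $A$ is conjugate to $\frac12h_o+z_0$ under the group $SL_2(\R)$ attached to $o$, so it is diagonalizable with real eigenvalues. Write $\g=\g^<\oplus\g^0\oplus\g^>$ according to the sign of the eigenvalues of $\ad A$. A flow is specified by
\begin{equation}\label{C}
\text{an element $C\in\g_{-k}$, $k\ge1$, lying in the centre of $\g^0$.}
\end{equation}
Nonzero such elements exist for infinitely many $k$, since $\lambda^{-nn_0}A$ lies in the complexification of this centre for every $n$.

The Lax pair is
\begin{equation}\label{lax}
\psi_x=(A+M)\psi,\qquad \psi_t=(V-uM)\psi,
\end{equation}
where $V=C+V_{-k+1}+\dots+V_0$ with $V_n\in\g_n$, and $u$ is defined by
\[
V_0=-\tfrac12ue_o+\eta+vf_o,\qquad \eta\in\h .
\]
The compatibility condition is an identity in degree two. In degrees $\le0$ it reads
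\begin{equation}\label{Veq}
V_x=[A+M,V]_{\le0},
\end{equation}
to which we add the boundary condition $V\to C$ as $|x|\to\infty$. In degree one it reads $M_t+(uM)_x=[uA+V_0,M]$. The element $uA+V_0$ has no $e_o$ component, and $f_o$ commutes with $M$, so this is the same as
\begin{equation}\label{cons}
m_{i,t}+(um_i)_x=\big(\kappa_iu+\alpha_i(\eta)\big)m_i,\qquad i\in J.
\end{equation}
The $e_o$ component of (\ref{Veq}) gives $u_x=\alpha_o(\eta)$. Thus (\ref{cons}) is the system (\ref{main}), with $\zeta_i=\alpha_i(\eta)-\frac12a_{oi}u_x$.

We must check that (\ref{Veq}) determines $V$ for any compactly supported $M$. There is at most one solution, because the lowest term $Y$ in the difference of two solutions satisfies $Y_x=[A,Y]$ and vanishes at both ends of the line.

To construct a solution, take the solution $\psi$ of the first equation (\ref{lax}) that equals $e^{xA}$ for $x\ll0$. For $x\gg0$ it equals $e^{xA}T(\lambda)$, where $T$ is entire and $T(0)=1$. The formal series $\log T$ has its terms in $\g_1,\g_2,\dots$. Solving degree by degree gives a unique factorization
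\begin{equation}\label{gauss}
T=LDR,
\end{equation}
in which the logarithms of $L,D,R$ have terms of positive degree in $\g^<,\g^0,\g^>$ respectively. The Taylor coefficients of the factors are polynomials in those of $T$.

As a matrix identity, (\ref{gauss}) is the block Gauss decomposition with respect to the eigenspaces of $A$. Let $P_\mu$ be the spectral projector of $A$ for the eigenvalues $\ge\mu$. By Cramer's rule, the entries of $L$ and $R$ are polynomials in those of $T$, divided by the minors
\begin{equation}\label{minors}
\Delta_\mu(\lambda)=\det(P_\mu TP_\mu)=\det(P_\mu DP_\mu),
\end{equation}
the determinants being taken on the range of $P_\mu$.

Now put
\begin{equation}\label{K}
K_-=(R^{-1}CR)_{\le0}\in C+\g^>,\qquad K_+=(LCL^{-1})_{\le0}\in C+\g^< .
\end{equation}
Since $C$ commutes with $D$, we have $(TK_-T^{-1})_{\le0}=K_+$. The function
\begin{equation}\label{V}
V=(\psi K_-\psi^{-1})_{\le0}
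\end{equation}
satisfies (\ref{Veq}) and equals $e^{xA}K_\pm e^{-xA}$ for $\pm x\gg0$. By (\ref{K}) it tends to $C$ in both directions, as required. The fields $u$ and $\zeta_i$ are homogeneous of degree $k$ in the momenta.

\section{Liouville transformation}

We next convert (\ref{cons}) into an ordinary differential equation in a Banach space, which will cover smooth solutions and peakons together. Write
\[
X_i(s)=\exp(se_i),\qquad y=\tanh(x/2),\qquad c=\cosh(x/2).
\]
Multiplication of $2\times2$ matrices shows that
\[
e^{xA}=\beta X_o(y),\qquad \beta=e^{xz_0}\exp(yf_o)\,c^{h_o}.
\]
Set $\psi=\beta\,\Phi\,X_o(-1)$, and parametrize $-1\le y\le1$ by a label $0\le\xi\le1$. The spectral problem becomes
\begin{equation}\label{string}
\Phi_\xi=G\Phi,\qquad \Phi(0)=1,\qquad G=\sum_{i\in I}g_ie_i,
\end{equation}
where
\begin{equation}\label{gdef}
g_o\,d\xi=dy,\qquad g_i\,d\xi=c^{-a_{oi}}e^{-\kappa_ix}m_i\,dx\quad(i\in J),
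\end{equation}
and the transition matrix is
\begin{equation}\label{TPhi}
T=X_o(-1)\Phi(1)X_o(-1).
\end{equation}

The formulae (\ref{string}) and (\ref{TPhi}) make sense on the whole affine space
\[
\mathcal P=\Big\{g\in L^1([0,1],\R^I):\ \int_0^1g_o\,d\xi=2\Big\},
\]
with $y=-1+\int_0^\xi g_o$. Indeed, $T$ is the value at $\xi=1$ of the solution of
\begin{equation}\label{Y}
Y_\xi=\sum_{i\in J}g_i\,X_o(-y)e_iX_o(y)\,Y,\qquad Y(0)=1 .
\end{equation}
Hence $L,D,R$ and $K_\pm$ are defined on $\mathcal P$, and their coefficients are continuous polynomial functionals of $g$.

Conjugation by $X_o(\pm1)$ sends $e_o+f_o$ to $\pm h_o+f_o$. It follows that conjugation by $X_o(-1)$ maps $\g_0\cap\g^>$ onto $\R f_o$, and conjugation by $X_o(1)$ does the same to $\g_0\cap\g^<$. Therefore
\begin{equation}\label{Q}
Q:=X_o(-1)K_-X_o(1)\in\n_-,\qquad X_o(1)K_+X_o(-1)\in\n_- .
\end{equation}
Let $(\cdot)_-$ denote projection onto $\h\oplus\n_-$ along $\n_+$, and define
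\[
W=(\Phi Q\Phi^{-1})_-,\qquad\text{so that}\qquad W_\xi=[G,W]_- .
\]
Let $\theta$ be the component of $W$ in $\h$, and let $\omega_i$ be its coefficient of $f_i$. Let $\sigma$ be the coefficient of $e_o$ in $\Phi Q\Phi^{-1}$. Then
\begin{equation}\label{theta}
\theta_\xi=\sum_{i\in I}g_i\omega_ih_i,\qquad \sigma_\xi=-\alpha_o(\theta)g_o .
\end{equation}
The two elements in (\ref{Q}) are the values of $(\Phi Q\Phi^{-1})_{\le0}$ at $\xi=0$ and $\xi=1$. So $\theta$ and $\sigma$ vanish at both ends of the interval.

We claim that the system (\ref{cons}) is equivalent to
\begin{equation}\label{ode}
g_{i,t}=\alpha_i(\theta)\,g_i,\qquad i\in I .
\end{equation}
By (\ref{V}) we have $V=\beta(W+\sigma e_o)\beta^{-1}$, and comparison of the terms of degree zero gives
\begin{equation}\label{dict}
u=-2c^2\sigma,\qquad \eta=\theta+\tfrac12uy\,h_o .
\end{equation}
By (\ref{theta}), the equation (\ref{ode}) with $i=o$ is $y_t=-\sigma$. Since $dy/dx=1/(2c^2)$, this says that $x_t=u$ at fixed $\xi$. For $i\in J$ we have $m_ix_\xi=c^{a_{oi}}e^{\kappa_ix}g_i$, and (\ref{ode}) becomes
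\[
(m_ix_\xi)_t=\big(\alpha_i(\theta)+\tfrac12a_{oi}uy+\kappa_iu\big)m_ix_\xi=\big(\kappa_iu+\alpha_i(\eta)\big)m_ix_\xi .
\]
This is (\ref{cons}) in Lagrangian coordinates, which proves the claim.

The map $g\mapsto\theta$ is a continuous polynomial map from $\mathcal P$ to continuous functions on $[0,1]$. The vector field (\ref{ode}) is tangent to $\mathcal P$ because $\sigma(1)=0$. Hence it has a unique local solution for every initial point. The solution depends continuously on that point, and continues for as long as its $L^1$ norm stays bounded. Moreover
\[
g_i(\xi,t)=g_i(\xi,0)\exp\int_0^t\alpha_i(\theta)\,dt',
\]
so signs and supports are preserved. Since $\theta$ has one more derivative in $\xi$ than $g$, smoothness is preserved too. Smooth compactly supported momenta correspond to smooth $g$ with $g_o>0$ and the other $g_i$ supported inside $(0,1)$, and they remain of this kind.

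\section{Conservation laws and global existence}

The equations (\ref{ode}) say that $G_t=[\theta,G]=W_\xi+[W,G]$. Thus $\Phi_t-W\Phi$ solves the differential equation in (\ref{string}), with the value $-Q$ at $\xi=0$, and so
\begin{equation}\label{Phit}
\Phi_t=W\Phi-\Phi Q .
\end{equation}
At $\xi=1$ this gives $T_t=K_+T-TK_-$. Inserting (\ref{gauss}), we find
\[
L^{-1}L_tD+D_t+DR_tR^{-1}=L^{-1}K_+LD-DRK_-R^{-1}.
\]
We separate the parts that lower, preserve and raise the eigenvalues of $A$. Using (\ref{K}) and $CD=DC$, the result is
\begin{equation}\label{LDR}
L_t=K_+L-LC,\qquad D_t=0,\qquad R_t=CR-RK_- .
\end{equation}
So the series $D(\lambda)$, and with it every minor $\Delta_\mu(\lambda)$, is conserved by all the flows.

The components of $\log D$, in a homogeneous basis of the infinite-dimensional space $\g^0\cap\g_{>0}$, are functionally independent. To see this, fix $n$ and consider the simply connected nilpotent Lie group with Lie algebra $\g_{>0}/\g_{>n}$. This algebra is generated by $\g_1$, which is spanned by the vectors $e^{-qA}e_ie^{qA}$ with $q\in\R$ and $i\in J$. Every element of the group is therefore a finite product
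\begin{equation}\label{prod}
\exp\big(p_Ne^{-q_NA}e_{i_N}e^{q_NA}\big)\cdots\exp\big(p_1e^{-q_1A}e_{i_1}e^{q_1A}\big).
\end{equation}
There are countably many sequences $(i_1,\dots,i_N)$, so by Sard's theorem one of these product maps is a submersion at some point. Being analytic, it is then a submersion at a point with $q_1<\dots<q_N$ and all $p_j>0$. There (\ref{prod}) is the transition matrix of a multi-peakon configuration, which is represented by a point of $\mathcal P$ (see Section 6). Since the truncated logarithms of $L,D,R$ are coordinates on the group, independence follows.

The same argument shows that the flow is nontrivial whenever $C\ne0$. If it were trivial, (\ref{LDR}) would give $(R^{-1}CR)_{>0}=(LCL^{-1})_{>0}=0$ identically in $R$ and $L$. On linearizing, $C$ would commute with $\g_n$ for all $n>k$, and so would vanish.

Any two flows commute. Let $t,t'$ be the times belonging to $C,C'$, and put
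\[
\Psi=\Phi X_o(-1)R^{-1},\qquad \mathcal K=\Psi C\Psi^{-1},\qquad \mathcal K'=\Psi C'\Psi^{-1},
\]
so that $W=\mathcal K_-$ and $W'=\mathcal K'_-$. From (\ref{Phit}) and (\ref{LDR}) we get $\Psi_t=W\Psi-\Psi C$, and likewise for $t'$. Using $[\mathcal K,\mathcal K']=0$, we obtain
\[
W_{t'}-W'_t=[W',\mathcal K]_--[W,\mathcal K']_-=[W',W].
\]
The right-hand side has no component in $\h$. Hence $\theta_{t'}=\theta'_t$, which is the condition for the vector fields (\ref{ode}) to commute.

The equations (\ref{LDR}) can be integrated by linear algebra. Write $R=1+\sum Z^\nu$ and $K_-=C+\sum K^\nu$, where $\nu$ runs over the finitely many positive eigenvalues of $\ad A$ on matrices. The $Z^\nu$ contain only positive powers of $\lambda$, and the $K^\nu$ only the powers from $-k$ to $0$. The last equation in (\ref{LDR}) therefore splits as
\begin{equation}\label{tri}
\begin{aligned}
Z^\nu_t&=\Big([C,Z^\nu]-\sum_{0<\mu<\nu}Z^\mu K^{\nu-\mu}\Big)_{>0},\\
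K^\nu&=\Big([C,Z^\nu]-\sum_{0<\mu<\nu}Z^\mu K^{\nu-\mu}\Big)_{\le0}.
\end{aligned}
\end{equation}
This is a triangular system. Each $Z^\nu$ satisfies a linear equation with the constant operator $\mathcal CZ=[C,Z]_{>0}$, forced by terms with smaller $\nu$. The equation for $L$ has the same structure.

Choose $\rho>0$ such that none of the conserved entire functions $\Delta_\mu$ vanishes in $|\lambda|\le\rho$. Then $L$ and $R$ are $C^1$ curves in the Banach space of series $\sum Z_n\lambda^n$ with $\sum\|Z_n\|\rho^n<\infty$. On this space $\mathcal C$ is bounded, and so are the other operations in (\ref{tri}). By induction on $\nu$, the functions $L(t)$ and $R(t)$ extend to solutions of these triangular systems for all real $t$. In particular, each Taylor coefficient of $T=LDR$ is bounded on bounded time intervals.

Global existence is now immediate. By (\ref{Y}), the coefficient of $e_i$ in the term of degree one in $T$ is $\int_0^1g_i\,d\xi$, for each $i\in J$. If $g_i$ has one sign, the modulus of this coefficient is $\|g_i\|_{L^1}$. If $g_o\ge0$, then $\|g_o\|_{L^1}=2$. The norm of $g$ therefore cannot become unbounded in finite time, and the solution of (\ref{ode}) exists for all $t\in\R$.

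\section{Hamiltonian structure}

The Hamiltonian of the flow belonging to $C$ is the conserved quantity
\[
H=(C,\log D).
\]
As $C$ is central in $\g^0$, we have $\delta H=(C,D^{-1}\delta D)$. Also $RT^{-1}\delta T\,R^{-1}$ differs from $D^{-1}\delta D$ by terms in $\g^<$ and $\g^>$, which are orthogonal to $C$. Hence $\delta H=(K_-,T^{-1}\delta T)$. Variation of constants, in $x$ or in $\xi$, turns this into
\begin{equation}\label{grad}
\delta H=\int(V,\delta M)\,dx=\sum_{i\in I}\epsilon_i\int_0^1\omega_i\,\delta g_i\,d\xi ,
\end{equation}
where $\delta g$ is tangent to $\mathcal P$.

The scaling $g_i\mapsto e^{a_{oi}s}g_i$ is transverse to $\mathcal P$. On its generator, the last expression in (\ref{grad}) takes the value $\alpha_o(\theta(1)-\theta(0))=0$, by (\ref{theta}). If we extend $H$ off $\mathcal P$ so as to be invariant under the scaling, then $\delta H/\delta g_i=\epsilon_i\omega_i$ on $\mathcal P$. Since $\theta$ vanishes at both ends, it equals $\frac12\int\sgn(\xi-\xi')\theta_\xi(\xi')\,d\xi'$. Consequently (\ref{ode}) is the Hamiltonian system $g_{i,t}=\{g_i,H\}$ for
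\begin{equation}\label{pb}
\{g_i(\xi),g_j(\xi')\}=\frac{a_{ji}}{2\epsilon_j}\,\sgn(\xi-\xi')\,g_i(\xi)g_j(\xi').
\end{equation}
This bracket is skew, and it has constant coefficients in logarithmic variables, so the Jacobi identity holds. It is invariant under the scaling and thus descends to $\mathcal P$. The Hamiltonians are in involution, each being conserved by every flow.

In the original variables, $H$ determines the equations in closed form. Write
\[
V_{-1}=\sum_{i\in J}\big(w_if_i+\tilde w_i[f_o,f_i]+\cdots\big),\qquad \gamma_i:=\epsilon_iw_i=\frac{\delta H}{\delta m_i},
\]
the last equality being (\ref{grad}). The part of (\ref{Veq}) of degree zero consists of $u_x=\alpha_o(\eta)$ together with
\[
\eta_x=\big(\tfrac12v+\tfrac14u\big)h_o+\sum m_iw_ih_i,\qquad v_x=\tfrac12u_x+\sum a_{io}m_i\tilde w_i .
\]
Pairing the part of degree $-1$ with $M$, and using $(M,[M,V_{-2}])=0$, gives
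\[
\sum a_{io}m_i\tilde w_i=-2\sum m_i(\gamma_{i,x}+\kappa_i\gamma_i).
\]
On eliminating $v$ and $\tilde w_i$ we arrive at
\begin{equation}\label{closed}
\begin{aligned}
u_x-u_{xxx}&=2\sum_{j\in J}\Big((b_j-1)(m_j\gamma_j)_x+m_j\gamma_{j,x}+\kappa_jm_j\gamma_j\Big),\\
\zeta_{i,x}&=\sum_{j\in J}c_{ij}m_j\gamma_j,\qquad c_{ij}=\frac{a_{ji}}{\epsilon_j}-\frac12a_{oi}a_{oj},
\end{aligned}
\end{equation}
with $u$ and $\zeta_i$ vanishing at infinity. Equivalently, $m_{i,t}=\sum_jB_{ij}\,\delta H/\delta m_j$, where
\[
B_{ij}=2\mathcal D_i(\partial_x-\partial_x^3)^{-1}\mathcal D_j^\dagger+c_{ij}m_i\partial_x^{-1}m_j,\qquad
\mathcal D_i=b_im_i\partial_x+m_{i,x}-\kappa_im_i .
\]

We now identify some examples, all with $z_0=0$. When $I=\{o,1\}$ there are three cases, $a_{o1}=-2,-4,-1$, and in each of them $\g^0$ is abelian and $\zeta_1=0$. In the first two, $\g_{-1}$ has odd dimension, so it contains a nonzero $C$ commuting with $A$. Then $\gamma_1$ is constant, and for a suitable normalization (\ref{closed}) gives $m=u-u_{xx}$. These are the Camassa-Holm and Degasperis-Procesi equations. In the latter case $B=-18B_1$, where $B_1$ is the nonlocal operator of \cite{dhh}.

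For $A_\ell^{(1)}$ with $\ell\ge2$, take the vector representation with basis $\mathsf v_0,\dots,\mathsf v_\ell$ and indices modulo $\ell+1$. Let $e_o$ send $\mathsf v_0$ to $\mathsf v_1$, and let $e_i$ send $\mathsf v_i$ to $\lambda\mathsf v_{i+1}$. Take $C$ proportional to $\lambda^{-\ell}$ times the traceless part of $P_{1/2}$. Then $H$ is proportional to the first nonzero coefficient of $\log\Delta_{1/2}$, that is, to
\[
\int_{x_1<\dots<x_\ell}m_1(x_1)\cdots m_\ell(x_\ell)\,e^{(x_1-x_\ell)/2}\,dx_1\cdots dx_\ell .
\]
By the symmetry of the diagram, the reverse ordering gives another Hamiltonian. For $\ell=2$, with $m_1=m$ and $m_2=n$, the sum of the two is $\int m\chi\,dx$ in the notation of (\ref{d43}). The identity
\begin{equation}\label{id}
(\partial_x-\partial_x^3)(\phi\chi)=m_x\chi+3m\chi_x+n_x\phi+3n\phi_x
\end{equation}
shows that $u=\phi\chi$ and $\zeta_1=-\zeta_2=\zeta$. Up to scaling, this is the Geng-Xue equation.

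For $D_4^{(3)}$ we mark the middle vertex, so that
\[
a_{o1}=a_{1o}=a_{2o}=-1,\qquad a_{o2}=-3,\qquad a_{12}=0,\qquad \epsilon_1=1,\qquad\epsilon_2=\tfrac13 .
\]
The null root $\delta=\alpha_1+2\alpha_o+\alpha_2$ has multiplicity one. The real roots that vanish on $h_o$ are $\pm(3\alpha_o+2\alpha_2)+3r\delta$ with $r\in\mathbb Z$, and subtracting $\delta$ from one of them does not give a root. Thus the root space of $-\delta$ is central in $\ker\ad h_o$. Conjugating $\frac12h_o$ to $A$ carries it to a line of elements $C$ satisfying (\ref{C}), with $k=2$.

Such a $C$ lies in the three-dimensional $\mathfrak{sl}_2$-module with weights $-\alpha_1-\alpha_2-r\alpha_o$, $r=1,2,3$. Being annihilated by $e_o+f_o$, it is a combination of the two extreme weight vectors. We normalize it as
\[
C=-2[f_2,[f_o,f_1]]+(\text{a vector of weight }-\alpha_1-\alpha_2-3\alpha_o).
\]
Then $[e_2,C]=-2[f_o,f_1]$, and (\ref{Veq}) gives
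\[
w_{1,x}=\tfrac12\tilde w_1,\qquad \tilde w_{1,x}=\tfrac12w_1-2n .
\]
Hence $\gamma_1=\chi$. Since $H$ vanishes when $m=0$, we obtain $H=\int m\chi\,dx$ and $\gamma_2=\phi$. Here $c_{11}=c_{22}=-c_{12}=\frac32$, and (\ref{closed}) together with (\ref{id}) yields the system (\ref{d43}).

Finally, in the remaining scalar case $a_{o1}=-1$, $a_{1o}=-4$, we can take $C$ proportional to $[f_1,[f_o,f_1]]$. The same calculation gives $\gamma_1=2\phi$ and $u=\phi^2$, which is Novikov's equation.

\section{Peakon dynamics}

A multi-peakon is a configuration
\begin{equation}\label{peak}
M=\sum_{j=1}^Np_j\,\delta(x-q_j)\,e_{i_j},\qquad q_1<\dots<q_N,
\end{equation}
where the indices $i_j\in J$ are arbitrary and $p_j\neq0$. To represent it in $\mathcal P$, form the word
\[
(\iota_1,\dots,\iota_{2N+1})=(o,i_1,o,i_2,\dots,i_N,o)
\]
and divide $[0,1]$ into $2N+1$ consecutive intervals. On the $r$th interval let $g_{\iota_r}$ be the only nonzero component, of one sign and with integral $s_r$. The odd parameters are positive with sum $2$, and (\ref{gdef}) becomes
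\begin{equation}\label{qp}
e^{q_j}=\frac{s_1+s_3+\dots+s_{2j-1}}{s_{2j+1}+\dots+s_{2N+1}},\qquad
p_j=s_{2j}\,\big(\cosh\tfrac12q_j\big)^{a_{oi_j}}e^{\kappa_{i_j}q_j}.
\end{equation}
The flow (\ref{ode}) preserves this class of data. The function $\psi$ is multiplied by $\exp(p_je_{i_j})$ at $q_j$, and $T$ is the product (\ref{prod}).

Let $\Phi_r=X_{\iota_r}(s_r)\cdots X_{\iota_1}(s_1)$, $W_r$ and $\theta_r$ be the values at the right end of the $r$th interval, with $\Phi_0=1$ and $W_0=Q$. On that interval put $i=\iota_r$, and write $W_{r-1}=\theta_{r-1}+\omega f_i+W^*$. Here $W^*$ lies in the sum of the negative root spaces other than $\R f_i$, which is stable under $\ad e_i$. Therefore
\begin{equation}\label{step}
X_i(s)W_{r-1}X_i(-s)=\theta_{r-1}+s\omega h_i-s\big(\alpha_i(\theta_{r-1})+s\omega\big)e_i\pmod{\n_-}.
\end{equation}
So $\theta$ is an affine function of $\int g_i\,d\xi$ across the interval, and integration of (\ref{ode}) gives the closed system
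\begin{equation}\label{sdot}
\dot s_r=s_r\big(\alpha_i(\theta_{r-1})+s_r\omega\big)=\tfrac12s_r\,\alpha_i(\theta_{r-1}+\theta_r).
\end{equation}
It is Hamiltonian for the bracket
\[
\{s_r,s_{r'}\}=\frac{a_{\iota_{r'}\iota_r}}{2\epsilon_{\iota_{r'}}}\sgn(r-r')\,s_rs_{r'}
\]
induced by (\ref{pb}). By (\ref{dict}), in the original variables it reads
\begin{equation}\label{peakode}
\dot q_j=u(q_j),\qquad \dot p_j=p_j\big(\kappa_{i_j}u+\alpha_{i_j}(\langle\eta\rangle)\big)(q_j),
\end{equation}
where $\langle\eta\rangle$ is the mean of the two one-sided limits. The function $u$ is continuous, and between the points $q_j$ it is a combination of $1$, $e^x$ and $e^{-x}$.

The equations (\ref{peakode}) are (\ref{cons}) in the sense of distributions, with the customary rule for multiplying a jump by a Dirac measure. Here that rule is a consequence of continuous dependence in $\mathcal P$. If $g$ is approximated in $L^1$ by smooth data with $g_o>0$, the corresponding smooth solutions converge weakly to (\ref{peak}), locally uniformly in time. When the amplitudes belonging to each component have a common sign, Section 4 shows that the solution is global. The odd $s_r$ stay positive, so the $q_j$ stay finite and distinct. This completes the proof of (iii).

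The explicit solution is obtained in two steps. The first is to find $Q(t)$. For (\ref{peak}), $T$ is a polynomial in $\lambda$ of degree bounded independently of $t$. Put $\Delta=\prod_\mu\Delta_\mu$. For some $d\ge\deg\Delta$, all the $Z^\nu$ then lie in the fixed finite-dimensional space
\[
\mathcal R=\{F(\lambda)/\Delta(\lambda):\ F\text{ a matrix polynomial},\ F(0)=0,\ \deg F\le d\}.
\]
This space is preserved by multiplication by $\lambda^{-1}$ followed by the projection $(\cdot)_{>0}$, and hence by the operations in (\ref{tri}). By variation of constants and induction on $\nu$, the coefficients of $K_-$, and so of $Q$, are \emph{exponential polynomials}, meaning finite sums of multiples of $t^ne^{\varpi t}$. They are defined for all $t$, and are computed from the Gauss factor $R(0)$ of the initial product (\ref{prod}).

The exponents can be read off. If an eigenvector of $\mathcal C$ in $\mathcal R$ has a pole at $\lambda_*$, its leading coefficient there is an eigenvector of $\ad C(\lambda_*)$ with the same eigenvalue. If it has no pole, it is a polynomial and the eigenvalue is zero. So every $\varpi$ is a sum of eigenvalues of the operators $\ad C(\lambda_*)$ at the zeros $\lambda_*$ of $\Delta$.

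For the second step we return to $\hat\g$, which has the same subalgebras $\n_\pm$ as $\g$. For $l\in I$, let $\mathcal V_l$ be the integrable irreducible module with highest weight $\Lambda_l$, where $\Lambda_l(h_j)=\delta_{lj}$. Let $v_l$ be its highest weight vector, and let $v_l^*$ be the functional giving the coefficient of $v_l$. Define
\begin{equation}\label{tau}
\begin{gathered}
\tau_l^r(t)=v_l^*\big(\Phi_r(0)\,\mathcal B(t)\,v_l\big),\qquad 0\le r\le 2N+1,\\
\mathcal B(t)=\sum_{n\ge0}(-1)^n\int_0^tdt_n\int_0^{t_n}dt_{n-1}\cdots\int_0^{t_2}dt_1\;Q(t_1)\cdots Q(t_n),
\end{gathered}
\end{equation}
where $\Phi_r(0)$ is the product $\Phi_r$ at time zero. The $e_i$ act locally nilpotently on the graded dual of $\mathcal V_l$. The functional $v_l^*\Phi_r$ is therefore supported on a finite set of weights, which can be chosen independently of the parameters. Since $Q\in\n_-$, only finitely many terms contribute to (\ref{tau}), and each $\tau^r_l$ is an exponential polynomial.

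We claim that the solution of (\ref{sdot}) is
\begin{equation}\label{tauformula}
s_r(t)=\frac{s_r(0)}{\tau_i^{r-1}(t)\,\tau_i^r(t)}\prod_{l\neq i}\tau_l^r(t)^{-a_{li}},\qquad i=\iota_r .
\end{equation}
The positions and amplitudes then follow from (\ref{qp}).

To prove this, define $\hat W_r$ in $\hat\g$ by
\[
\hat W_0=Q,\qquad \hat W_r=\big(X_i(s_r)\hat W_{r-1}X_i(-s_r)\big)_- ,
\]
and let $\hat\theta_r$ be its Cartan component. These elements project to $W_r$ and $\theta_r$. The identity (\ref{step}) holds in $\hat\g$ as well, and with (\ref{sdot}) it gives
\[
\frac{d}{dt}X_i(s_r)=\hat W_rX_i(s_r)-X_i(s_r)\hat W_{r-1}
\]
on $\mathcal V_l$. Hence $\dot\Phi_r=\hat W_r\Phi_r-\Phi_rQ$, and the functional $\varphi=v_l^*\Phi_r$ satisfies the finite-dimensional linear equation
\[
\dot\varphi=\Lambda_l(\hat\theta_r)\,\varphi-\varphi\,Q .
\]
Its solution is $\varphi(t)=\exp\big(\int_0^t\Lambda_l(\hat\theta_r)\,dt'\big)\,\varphi(0)\mathcal B(t)$. Since $\varphi(t)$ takes the value $1$ on $v_l$, we conclude that
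\begin{equation}\label{tauexp}
\tau_l^r(t)=\exp\Big(-\int_0^t\Lambda_l(\hat\theta_r)\,dt'\Big).
\end{equation}
Now $\hat\theta_r-\hat\theta_{r-1}$ is a multiple of $h_i$, so $\tau_l^r=\tau_l^{r-1}$ for $l\ne i$. Also $\alpha_i=\sum_la_{li}\Lambda_l$ on the span of the $h_j$. Integrating (\ref{sdot}) therefore gives (\ref{tauformula}).

By (\ref{tauexp}), no tau function vanishes while the solution exists. Conversely, if none vanishes between $0$ and $t_*$ inclusive, then (\ref{tauformula}) bounds $\|g\|_{L^1}=\sum|s_r|$, and the solution continues past $t_*$. This proves (iv). The proof places no restriction on the word $(\iota_r)$, and in particular it need not be reduced in the Weyl group. That is why non-alternating configurations need no separate treatment.

As an illustration, consider the system (\ref{d43}) with
\[
m=p_1\delta(x-q_1)+p_3\delta(x-q_3),\qquad n=p_2\delta(x-q_2),
\]
and positive amplitudes. Put $\rho_j=p_jp_2e^{-|q_j-q_2|/2}$ for $j=1,3$. Then $H=\rho_1+\rho_3$ and $u=\phi\chi+He^{-|x-q_2|}$, and (\ref{peakode}) reduces to
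\begin{gather*}
\dot p_2=0,\qquad \dot q_2=2H,\qquad \dot\rho_3=-\dot\rho_1=\rho_1\rho_3,\\
\dot q_2-\dot q_1=(H+\rho_3)(1-e^{q_1-q_2}),\qquad
\dot q_3-\dot q_2=-(H+\rho_1)(1-e^{q_2-q_3}).
\end{gather*}
With $\Gamma=c_0e^{Ht}$ and positive constants $c_0,c_1,c_3$, the solution is
\[
\frac{\rho_3}{\rho_1}=\Gamma,\qquad e^{q_2-q_1}=1+c_1\Gamma(1+\Gamma),\qquad e^{q_3-q_2}=1+c_3\frac{1+\Gamma}{\Gamma^2}.
\]
Thus the middle peakon travels at constant speed. As $t\to\infty$ the left peakon comes to rest, while the gap on the right tends to zero without ever closing.

\section{Conclusions}

The Degasperis-Procesi equation is one member of a family indexed by the marked affine Dynkin diagrams, and it is the only member in which a momentum has weight $b_i=3$. Its Lax pair, its nonlocal Hamiltonian operator and the explicit solvability of its peakons extend to the whole family, exceptional and twisted types included.

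We have not constructed a second Hamiltonian structure. Nor do we claim that the components of $\log D$ form a complete set of integrals on every peakon phase space, and the solution (\ref{tauformula}) does not depend on this. The condition (\ref{C}) excludes some known flows with spectral problems of the same type, such as the beam system of \cite{bs}. Some of the other cases of low rank may coincide with reductions of known multi-component systems. The long-time behaviour for a general diagram remains to be extracted from the tau functions.

\small
\begin{thebibliography}{99}

\bibitem{acg}M.S.~Alber, R.~Camassa and M.~Gekhtman, {\it On billiard weak solutions of nonlinear PDE's and Toda flows}, arXiv:nlin/0005006.

\bibitem{bss}R.~Beals, D.H.~Sattinger and J.~Szmigielski, Adv. Math. 154 (2000) 229-257.

\bibitem{bs}R.~Beals and J.~Szmigielski, Comm. Pure Appl. Math. 76 (2023) 2335-2371.

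\bibitem{bz}A.~Berenstein and A.~Zelevinsky, Comment. Math. Helv. 72 (1997) 128-166.

\bibitem{ch}R.~Camassa and D.D.~Holm, Phys. Rev. Lett. 71 (1993) 1661-1664.

\bibitem{ce}A.~Constantin and J.~Escher, Ann. Scuola Norm. Sup. Pisa 26 (1998) 303-328.

\bibitem{dhh}A.~Degasperis, D.D.~Holm and A.N.W.~Hone, Theor. Math. Phys. 133 (2002) 1463-1474.

\bibitem{dp}A.~Degasperis and M.~Procesi, in {\it Symmetry and Perturbation Theory}, World Scientific (1999) 23-37.

\bibitem{ds}V.G.~Drinfeld and V.V.~Sokolov, J. Soviet Math. 30 (1985) 1975-2036.

\bibitem{gx}X.~Geng and B.~Xue, Nonlinearity 22 (2009) 1847-1856.

\bibitem{hls}A.N.W.~Hone, H.~Lundmark and J.~Szmigielski, Dyn. Partial Differ. Equ. 6 (2009) 253-289.

\bibitem{hns}A.N.W.~Hone, V.S.~Novikov and J.~Szmigielski, {\it Vector peakon equations and isospectral flows in Clifford algebras}, arXiv:2606.17238.

\bibitem{hw}A.N.W.~Hone and J.P.~Wang, Inverse Problems 19 (2003) 129-145.

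\bibitem{hw2}A.N.W.~Hone and J.P.~Wang, J. Phys. A 41 (2008) 372002.

\bibitem{kac}V.G.~Kac, {\it Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press (1990).

\bibitem{ly}Y.~Liu and Z.~Yin, Comm. Math. Phys. 267 (2006) 801-820.

\bibitem{ls1}H.~Lundmark and J.~Szmigielski, Int. Math. Res. Papers 2005, no.~2, 53-116.

\bibitem{ls2}H.~Lundmark and J.~Szmigielski, Mem. Amer. Math. Soc. 244 (2016), no.~1155; J. Integrable Syst. 2 (2017) xyw014.

\bibitem{lus}G.~Lusztig, {\it Total positivity in reductive groups}, in {\it Lie Theory and Geometry}, Birkh\"auser (1994) 531-568.

\bibitem{nov}V.~Novikov, J. Phys. A 42 (2009) 342002.

\bibitem{schiff}J.~Schiff, Physica D 121 (1998) 24-43.

\bibitem{sts}M.A.~Semenov-Tian-Shansky, Publ. RIMS 21 (1985) 1237-1260.

\bibitem{sl}B.~Shuaib and H.~Lundmark, {\it Non-interlacing peakon solutions of the Geng-Xue equation}, arXiv:1812.09173.

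\bibitem{wil}H.~Williams, {\it Double Bruhat cells in Kac-Moody groups and integrable systems}, arXiv:1204.0601.

\bibitem{xq}B.~Xia and Z.~Qiao, J. Geom. Phys. 107 (2016) 35-44.

\end{thebibliography}
\end{document}
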